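\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_{\mathrm a}}
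\newcommand{\kk}{{\Bbbk}}

\title{Cylinders in affine cones via Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kishimoto, Prokhorov and Zaidenberg relates principal
cylinders in an affine cone to polar cylinders in its base. We give a
short proof of this theorem which uses neither locally nilpotent
derivations nor group actions. Its main step is division with remainder
by one well chosen polynomial. The proof is valid in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of arbitrary characteristic.
In characteristic zero, Kishimoto, Prokhorov and Zaidenberg \cite{KPZ2}
reduced the existence of a $\Ga$-action on an affine cone to the existence
of a suitable cylinder in the base of the cone. Their main theorem
mentions only cylinders, whereas its proof passes through locally nilpotent
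derivations. The aim of this note is to obtain one cylinder directly from
the other.

\begin{sit}\label{setting}{\bf Cylindricity.}
Let $A=\bigoplus_{\nu\ge0}A_\nu$ be a normal graded affine domain over
$\kk$ whose degrees generate $\Z$. The ring $A_0$ may be larger than
$\kk$. Put
$$V=\spec A,\qquad Y=\Proj A,\qquad S=\spec A_0,\qquad
V^{(d)}=\spec A^{(d)},$$
where $A^{(d)}=\bigoplus_{\nu\ge0}A_{d\nu}$. One calls $V$ the
{\em quasicone} over $Y$, and $V^{(d)}$ its $d$th {\em Veronese cone}.
The {\em associated $\Q$-divisor} is an ample $\Q$-divisor $H$ on $Y$
such that
\begin{equation}\label{DPD}
A_\nu=H^0(Y,\cO_Y(\lfloor\nu H\rfloor))\,u^\nu
\qquad\text{for all }\nu\ge0,
\end{equation}
where $u\in\Frac A$ is a fixed homogeneous element of degree $1$.
This is the Dolgachev--Pinkham--Demazure presentation $A=A(Y,H)$,
see \cite[3.5]{De}. It serves here only as the definition of $H$.
\end{sit}

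\begin{defi}[cf.\ \cite{KPZ1,KPZ2}]
A {\em cylinder} is a variety isomorphic to $Z\times\A^1$ for some variety
$Z$. An affine variety $X$ is {\em cylindrical} if one of its principal
open subsets $\DD(h)$, $0\ne h\in\cO(X)$, is a cylinder. An open subset
of $Y$ is {\em $H$-polar} if it has the form $Y\setminus\supp D$, where
$D$ is an effective $\Q$-divisor and $qD\sim pH$ for some integers
$p,q>0$. Here $\sim$ means that the difference is the divisor of a rational
function. The pair $(Y,H)$ is {\em cylindrical} if some $H$-polar open
subset is a cylinder.
\end{defi}

We prove the following result, which in characteristic zero is
\cite[Theorem 0.6 and Lemma 2.8]{KPZ2}.

\begin{thm}\label{main}
Let $A=A(Y,H)$ be as in \ref{setting}.
\begin{enumerate}
\item[(a)] Assume that $\dim Y>\dim S$. If $V$ is cylindrical, then so is
$(Y,H)$.
\item[(b)] If $(Y,H)$ is cylindrical, then so is $V^{(d)}$ for some $d>0$.
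More precisely, if $Y\setminus\supp D\simeq Z\times\A^1$ with $D\ge0$ and
$qD\sim pH$, then $V^{(p)}$ has a principal open subset isomorphic to
$Z\times(\A^1\setminus\{0\})\times\A^1$.
\end{enumerate}
\end{thm}

The conditions on $A$ in \ref{setting} and the inequality $\dim Y>\dim S$
are the standing assumptions of \cite[2.1]{KPZ2}. The inequality is not
repeated in the statement of \cite[Theorem 0.6]{KPZ2}, but (a) is false
without it. The normality of $A$ can be relaxed. See Remarks \ref{hyp} for
both points.

Let us compare the proof with the earlier ones. In \cite{KPZ2} a cylinder
in $V$ is converted into a locally nilpotent derivation, this derivation is
replaced by a homogeneous one, and the Slice Theorem is applied. One then
passes to a level hypersurface of an invariant function, makes it
irreducible by a Stein factorization, and studies its quotient by a cyclic
group. Chitayat and Daigle \cite{CD} made this argument algebraic, filled a
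gap in it, and extended it to $\Z$-graded affine domains of characteristic
zero; see \cite{Da} for further developments. Their treatment also rests on
the homogenization of derivations and on the Slice Theorem. None of these
tools is used below. Part (a) comes from one Euclidean division
(Proposition \ref{division}), followed by a list of the monomials of
degree zero (Lemma \ref{zero}).

The idea of Proposition \ref{division} is taken from valuation theory.
Expansion in a polynomial of least degree with transcendental leading form
belongs to MacLane's theory of key polynomials \cite{Ma}, and the closest
source is the proof of Theorem 3.2 in Nart's paper \cite{Na}. From this
viewpoint Theorem \ref{main}(a) is an affine analogue of the ruled residue
theorem \cite{Oh}. Our contribution is the application of this idea to
cylinders; no result of valuation theory is assumed. Lemma \ref{zero}
is a simplified form of the computation that ends the proof of
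\cite[Proposition 2.7]{KPZ2}; cf.\ also \cite[\S4]{Na}. For the easy part
(b) we keep the argument of \cite{KPZ2}.

Section \ref{prelim} contains two elementary lemmas, and Section
\ref{criterion} the proof of the theorem. In Section \ref{final} we
recover the criterion for $\Ga$-actions in the case of an integral divisor
$H$, without lifting actions to cyclic covers.

\section{Preliminaries}\label{prelim}

By a {\em polynomial ring} we mean a domain $R[x]$, where $R$ is a subring
and $x$ is transcendental over $R$. An affine variety is a cylinder exactly
when its coordinate ring is a polynomial ring. Indeed, if $Z\times\A^1$ is
affine, then so is its closed subvariety $Z\times\{0\}$. Conversely, if
$R[x]$ is an affine domain, then so is $R\simeq R[x]/(x)$.

\begin{sit}{\bf Leading forms.}
Let $A$ be a graded domain with $\kk\subseteq A_0$. The {\em leading form}
$\bar a$ of a non-zero $a\in A$ is its non-zero homogeneous component of
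highest degree, and $\bar0=0$. Clearly $\overline{ab}=\bar a\,\bar b$.
\end{sit}

\begin{lem}\label{forms}
Let $a_1,\dots,a_r\in A$, where $r\ge1$.
\begin{enumerate}
\item[(i)] If no non-empty subsum of $\bar a_1+\dots+\bar a_r$ is zero,
then $a_1+\dots+a_r$ is non-zero, and its leading form is one of these
subsums.
\item[(ii)] If $\bar a_1,\dots,\bar a_r$ are algebraically independent
over $\kk$, then so are $a_1,\dots,a_r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the sum of those $\bar a_i$ which have the highest degree.
For (ii), apply (i) to the terms of a non-zero polynomial in
$a_1,\dots,a_r$.
\end{proof}

\begin{sit}{\bf Quasicones and polar open subsets.}
For a non-zero homogeneous $f\in A$ of positive degree, let $A_{(f)}$ be
the degree zero part of $A_f$, and let
$\DD_+(f)=Y\setminus\V_+(f)=\spec A_{(f)}$.
Suppose that $A=A(Y,H)$, and write $f=\varphi u^m$ with $m=\deg f$ and
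$\varphi\in\kk(Y)$. By \eqref{DPD}, the $\Q$-divisor
$$D_f=\dv\varphi+mH$$
is effective, and every effective $\Q$-divisor $D\sim mH$ arises in this
way. If $g$ is another such element, of degree $n$, then
\begin{equation}\label{ratio}
nD_f-mD_g=\dv(f^n/g^m).
\end{equation}
The next lemma is standard, see e.g.\ \cite[Theorem 1.5]{Da}.
\end{sit}

\begin{lem}\label{polar}
We have $\supp D_f=\V_+(f)$. Hence the $H$-polar open subsets of $Y$ are
exactly the sets $\DD_+(f)$.
\end{lem}

\begin{proof}
Fix $y\in Y$, and choose $g$ with $y\in\DD_+(g)$. Then the function
$f^n/g^m$ in \eqref{ratio} is regular near $y$ for every $f$. Some positive
multiple of $H$ is Cartier and base point free, so $D_f=0$ near $y$ for at
least one $f$. For this $f$, formula \eqref{ratio} gives $D_g\le0$ near
$y$. Thus $D_g=0$ near $y$.

Now for an arbitrary $f$ we have $nD_f=\dv(f^n/g^m)$ near $y$. Since $Y$ is
normal, the support of this divisor near $y$ is the zero set of $f^n/g^m$,
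that is, $\V_+(f)$. The last assertion follows, because $D\ge0$ and
$qD\sim pH$ together mean that $qD=D_f$ for a non-zero $f\in A_p$.
\end{proof}

\section{The criterion}\label{criterion}

\begin{sit}\label{general}
In the next two statements $A=\bigoplus_{\nu\ge0}A_\nu$ is any graded
affine domain over $\kk$, normal or not. The first one replaces a principal
cylinder in $\spec A$ by a homogeneous one.
\end{sit}

\begin{prop}\label{division}
Suppose that $A_h=R[x]$ is a polynomial ring for some non-zero $h\in A$.
Then there are a graded subring $P\subseteq A$ and non-zero homogeneous
elements $v\in P$ and $t\in A$, with $t$ transcendental over $P$, such that
$$A_v=P_v[t].$$
\end{prop}

\begin{proof}
Put $B=A\cap R$. Being a unit of $R[x]$, the element $h$ lies in $B$.
Let $L\subseteq\Frac A$ be the field generated by the leading forms of the
elements of $B$. By Lemma \ref{forms}(ii),
$$\trdeg_\kk L\le\trdeg_\kk R<\trdeg_\kk A,$$
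so some homogeneous element of $A$ is transcendental over $L$.

Among all $g\in A$ such that $\bar g$ is transcendental over $L$, choose
one of least degree in $x$. Then $g\notin B$, and so $\deg_xg\ge1$.
Multiplying $g$ by a power of $h$, we may assume that its leading
coefficient $c\in R$ lies in $B$. Let $P$ be the graded subring of $A$
generated by the homogeneous elements that are algebraic over $L$, and put
$$t=\bar g,\qquad v=\overline{ch}\in P.$$
Since $P$ is algebraic over $L$, the element $t$ is transcendental over
$P$.

Let $a\in A$ be non-zero and homogeneous. In $A_{ch}=R_c[x]$ we can divide
by $g$ with remainder. Doing so repeatedly and clearing denominators, we get
$$(ch)^Na=\sum_i a_ig^i,\qquad\text{where}\quad a_i\in A
\quad\text{and}\quad\deg_xa_i<\deg_xg.$$
We omit the terms with $a_i=0$. By the minimality of $g$, every $\bar a_i$
lies in $P$. Hence no non-empty subsum of $\sum_i\bar a_it^i$ is zero.
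By Lemma \ref{forms}(i), the leading form $v^Na$ of the left hand side is
one of these subsums. Thus $a\in P_v[t]$, as required.
\end{proof}

It remains to pass to degree zero.

\begin{lem}\label{zero}
Let $A_v=P_v[t]$ be as in Proposition \ref{division}, and assume that
$\trdeg_{A_0}A\ge2$. Then $A_{(f)}$ is a polynomial ring for some non-zero
homogeneous $f\in P$ of positive degree.
\end{lem}

\begin{proof}
Since $\trdeg_PA=1$, we have $P\not\subseteq A_0$. So the differences of
degrees of non-zero homogeneous elements of $P$ form a non-zero subgroup
$\Gamma\subseteq\Z$. Let $n$ be the order of $\deg t$ in $\Z/\Gamma$.
Choose non-zero homogeneous $a,b\in P$ such that
$$z=at^n/b$$
has degree zero. Multiplying $a$ and $b$ by the same homogeneous element of
$P$, we may assume that $f=abv$ has positive degree.

We have $A_f=P_f[t]$ and $z\in A_{(f)}$. The ring $A_{(f)}$ is spanned by
the monomials $ct^j$ of degree zero, where $j\ge0$ and $c\in P_f$ is
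non-zero and homogeneous. For such a monomial $j\deg t=-\deg c\in\Gamma$.
Therefore $j=ni$ with $i\ge0$, and
$$ct^j=c\,(b/a)^i\,z^i,\qquad\text{where}\quad c\,(b/a)^i\in P_{(f)}.$$
Hence $A_{(f)}=P_{(f)}[z]$. Finally, $z$ is transcendental over $P_{(f)}$
because $t$ is transcendental over $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We have $\trdeg_{A_0}A=\dim Y-\dim S+1\ge2$. Proposition
\ref{division} and Lemma \ref{zero} give a cylinder
$\DD_+(f)\subseteq Y$, which is $H$-polar by Lemma \ref{polar}.

(b) Write $qD=D_f$ with $f\in A_p$. By Lemma \ref{polar} we have
$Y\setminus\supp D=\DD_+(f)$, so $A_{(f)}=\cO(Z)[z]$ is a polynomial ring.
The graded piece of degree $pi$ of $(A^{(p)})_f$ is $A_{(f)}f^i$ for every
$i\in\Z$. Therefore
$$(A^{(p)})_f=A_{(f)}[f,f^{-1}]=\cO(Z)[f,f^{-1}][z]$$
is the coordinate ring of $Z\times(\A^1\setminus\{0\})\times\A^1$.
\end{proof}

\section{Final remarks and examples}\label{final}

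\begin{rems}\label{hyp}
1. The inequality $\dim Y>\dim S$ cannot be dropped from Theorem
\ref{main}(a). For $A=\kk[t]$ with $\deg t=1$, the quasicone $V=\A^1$ is a
cylinder, while $Y$ is a point.

2. Normality was used only to define $H$ and to identify the $H$-polar open
subsets with the sets $\DD_+(f)$. If one works with the latter, Section
\ref{criterion} proves the theorem for every positively graded affine
domain, with $d=\deg f$ in (b). In characteristic zero this version is
contained in \cite[Theorem 1.2]{CD}.

Suppose in particular that $Y$ is normal but $A$ is not, and let $H$ be
associated with the normalization $\tilde A$ of $A$. The finite birational
morphism $\Proj\tilde A\to Y$ is an isomorphism, so $A_n=\tilde A_n$ for all
sufficiently divisible $n>0$. Thus $A$ and $\tilde A$ define the same sets
$\DD_+(f)$, and both (a) and the first assertion of (b) hold as stated.
\end{rems}

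For an integral divisor $H$ one can take $d=1$. In characteristic zero this
is proved in \cite[Corollary 3.2]{KPZ2} and \cite[Theorem 1.2]{CD} by
lifting an action, or a derivation, from $V^{(d)}$ to $V$. It suffices
instead to shrink the base of the cylinder.

\begin{cor}\label{integral}
Let $A=A(Y,H)$, where $H$ has integer coefficients and $\dim Y>\dim S$.
Then $V$ is cylindrical if and only if $(Y,H)$ is.
\end{cor}

\begin{proof}
One implication is Theorem \ref{main}(a). For the other, let $U=\DD_+(f)$
be an $H$-polar cylinder, and write $A_{(f)}=C[z]$. The prime divisors of
$U$ that dominate $\spec C$ correspond to the non-zero prime ideals of the
principal ideal domain $(\Frac C)[z]$. So there is
$\varphi\in\kk(Y)^\times$ such that, for $E=\dv\varphi+H$, no component of
$E|_U$ dominates $\spec C$. Choose a non-zero $c=a/f^k\in C$ vanishing on
all these components. Replacing $f$ by $af$ and $C$ by $C_c$, we may assume
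that
$$\supp E\subseteq\V_+(f)=\supp D_f.$$
Then $ND_f\pm E\ge0$ for large $N$. By \eqref{DPD} this means that
$f^Nw^{\pm1}\in A$, where $w=\varphi u$. Thus $w$ is a unit of degree $1$
in $A_f$, and
$$A_f=A_{(f)}[w,w^{-1}]=C[w,w^{-1}][z]$$
is a polynomial ring.
\end{proof}

In characteristic zero, an affine variety carries a non-trivial
$\Ga$-action exactly when it is cylindrical
\cite[Proposition 3.1.5]{KPZ1}. With this translation, Corollary
\ref{integral} says that $V$ carries such an action exactly when $Y$
contains an $H$-polar cylinder.

Our last example shows that the coordinate $x$ of the given cylinder cannot
always serve as $g$ in Proposition \ref{division}, and that $n$ can exceed
$1$ in Lemma \ref{zero}.

\begin{exa}
Let $A=\kk[x,y]$ with $\deg x=2$ and $\deg y=3$, so that $Y=\PP(2,3)$. Take
$h=1$ and $R=\kk[r]$, where $r=y-x^2$. Then $A=R[x]$ and $L=\kk(x^2)$.
The leading form of a non-zero element $\alpha(r)+\beta(r)x$ is a monomial
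in $x$, hence is algebraic over $L$. So the least possible degree of $g$ in
$R[x]$ is $2$, and it is attained by $g=x^2+r=y$. This gives $P=\kk[x]$,
$v=1$ and $t=y$. In Lemma \ref{zero} we have $\Gamma=2\Z$ and $n=2$, and we
obtain the polar cylinder $\DD_+(x)=\spec\kk[y^2/x^3]$.
\end{exa}

\end{document}
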